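\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Period adding in periodically driven spiking models:
a short proof by backward iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a one-dimensional integrate-and-fire model with a decreasing vector
field and a subthreshold equilibrium, driven by a square wave of period $T$.
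Granados, Krupa and Cl\'ement described its bifurcations in terms of the
amplitude and the duty cycle. Regions of $T$-periodic orbits alternate with
period adding structures, and the firing rate is a devil's staircase.

We give a short, self-contained proof of this description for every $T>0$. A
change of phase makes the stroboscopic map contracting. One sign rule for the
backward orbit of its discontinuity then gives the bifurcation curves, the
periodic orbits and their symbolic sequences. The staircase is constant almost
everywhere because it is not differentiable where its value is irrational. The
same lemmas prove the period adding theorem for the normal form map.
\end{abstract}

\section{Introduction}
Integrate-and-fire models describe an excitable cell by a differential equation
and a reset, which stands for the spike. Under periodic input such a cell tends
to lock, firing $p$ times every $q$ periods. The classical tool for studying
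this is the firing map, which sends one spike time to the next~\cite{KHR81}.
Brette~\cite{Bre04} used it for general one-dimensional models and obtained
results on locking for almost all parameter values.

Granados, Krupa and Cl\'ement~\cite{GKC13} treated square-wave inputs through
the stroboscopic map. They locate its fixed points one after another. Between
consecutive regions of fixed points they reduce the map to a discontinuous
normal form, and they then invoke a period adding theorem, which they state
without proof. A proof of that theorem is assembled in~\cite{GAK17} from the
rotation theory of discontinuous circle maps (see~\cite{Kee80,RT86,RT91}), and
a symbolic approach is developed in~\cite{GT88}. That irrational rotation
numbers occupy a null set of parameters goes back to work of Boyd,
\'Swi\c{a}tek and Veerman on circle maps with a flat
spot~\cite{Boy85,Swi89,Vee89}. The most economical version of their argument
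that we know is due to Levi and Okunev~\cite{LO24}.

This route needs the stroboscopic map to be contracting, and in general it is
not (section~\ref{sec:examples}). For this reason the result, stated
in~\cite{GKC13} for all $T>0$, is restricted in~\cite{GK15} to small or large
$T$.

Here we prove it for all $T>0$, in three steps. First, we observe the system at
the end of each pulse and measure distance by travel time under the pulse. A
one-line computation shows that the resulting map $F$ contracts
(lemma~\ref{lem:contraction}). Second, if $E$ is the continuous inverse of $F$
and $\rho$ is the rotation number, then
\[
E^q(p)\ \text{ has the same sign as }\ p-q\rho
\]
for all integers $p$ and $q\ge1$ (lemma~\ref{lem:sign}). The proof looks at one
extremum of a periodic function, and the whole period adding structure is read
off from this rule. Third, the rule shows that the staircase has no finite
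derivative where its value is irrational. Such points form a null set, as they
do for any monotone function. Apart from calculus and the contraction
principle, we use only the existence of the rotation number of a continuous
monotone circle map and Lebesgue's differentiation theorem.

Several ingredients are borrowed. The phase variable is standard for
pulse-coupled oscillators~\cite{MS90}. Passing to the inverse map, following
the orbit of its flat spot and using the exponential sensitivity of this orbit
to parameters are ideas from~\cite{Boy85,Vee89,LO24}. It is known that the
rotation number is rational exactly when the flat spot is periodic
(see~\cite{Kee80,LO24}), and that a contracting circle map with one jump has at
most one periodic orbit (see~\cite{LN18}). Our contribution is the contraction
estimate, the direct proof of the sign rule, the derivation of the rest from
that rule, and the use of differentiation in place of a covering argument.

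Section~\ref{sec:results} presents the model and the two theorems, and
section~\ref{sec:proofs} proves them. Section~\ref{sec:examples} illustrates
the first step on the linear model.

\section{Background and results}\label{sec:results}
Let $f\in C^\infty(\RR)$, $T>0$, $A\ge0$ and $0<d<1$. On $[0,\theta)$ we study
\begin{equation}\label{eq:system}
\dot x=f(x)+I(t),\qquad x=\theta\longrightarrow x=0,
\end{equation}
where $I(t)=A$ for $t\in(kT,kT+dT]$, $k\in\ZZ$, and $I(t)=0$ otherwise. Each
reset is a \emph{spike}, including one that occurs exactly as a pulse ends. The
hypotheses are those of~\cite{GKC13}:
\begin{enumerate}[H.1]
\item $f(\bar x)=0$ for some $\bar x\in(0,\theta)$;
\item $f'<0$ on $[0,\theta]$.
\end{enumerate}
The \emph{stroboscopic map} $\s$ sends $x(0)$ to $x(T)$. The \emph{firing rate}
$r$ is the asymptotic number of spikes per unit time, and $\eta=rT$ is the
\emph{firing number}. We put $A_c=-f(\theta)>0$.

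To a fraction $p/q\ge0$ in lowest terms we attach the word
\[
W_{p/q}=w_1\cdots w_q,\qquad w_k=\fl{kp/q}-\fl{(k-1)p/q}.
\]
If $n\le p/q\le n+1$, its letters are $\LL=n$ and $\R=n+1$. Starting from $n/1$
and $(n+1)/1$, the Farey tree produces every fraction between them by taking
mediants of neighbours. The \emph{period adding} rule is
\begin{equation}\label{eq:adding}
W_{(p_1+p_2)/(q_1+q_2)}=W_{p_1/q_1}W_{p_2/q_2}
\qquad\text{if }p_2q_1-p_1q_2=1 .
\end{equation}

A \emph{devil's staircase} is a continuous non-decreasing function on an
interval with three properties. It takes each rational value interior to its
range on a non-degenerate interval, it takes no irrational value twice, and it
is locally constant off a null set. By continuity, the closed set where it is
not locally constant has no isolated points, so it is locally a Cantor set.

\begin{theorem}\label{theo:main}
Assume H.1--H.2 and let $T>0$. The firing number exists, does not depend on the
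initial condition, and is continuous in $(d,A)$. For each $\nu\ge0$,
\[
\eta(d,A)=\nu\iff A_\nu^\R(d)\le A\le A_\nu^\LL(d).
\]
Here $A_0^\R=0$. The other boundary functions are continuous and strictly
decreasing on $(0,1)$, exceed $A_c$, and tend to $\infty$ as $d\to0$. They
satisfy $A_\nu^\LL<A_{\nu'}^\R$ for $\nu<\nu'$. Moreover:
\begin{enumerate}[i)]
\item For an integer $n\ge0$ and $A_n^\R\le A<A_n^\LL$, the system has a
$T$-periodic orbit with $n$ spikes per period, which attracts all orbits. The
functions $A_n^\R$ and $A_n^\LL$ are smooth. If $n\ge1$, both tend as $d\to1$
to the amplitude at which a constant input produces one spike every $T/n$ units
of time.
\item For every $\nu=p/q$ in lowest terms, $A_\nu^\R<A_\nu^\LL$. If
$A_\nu^\R\le A<A_\nu^\LL$, then $\s$ has exactly one periodic orbit, and it
attracts all orbits. Its minimal period is $q$, and its numbers of spikes in
successive periods spell $W_{p/q}$. These words obey~\eqref{eq:adding}. At
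$A=A_\nu^\R>0$ and at $A=A_\nu^\LL$ the orbit undergoes a border collision: it
meets the threshold exactly at the end of a pulse. At $A=A_\nu^\LL$ it survives
only as a limit of orbits.
\item For irrational $\nu$ the two boundaries coincide,
$A_\nu^\R=A_\nu^\LL=:A_\nu$. On this curve $\s$ has no periodic orbit and is
semiconjugate to the rotation by $\nu$.
\item Let $(d(\lambda),A(\lambda))$ be a continuous curve, defined on an open
interval, that crosses the curves of iii) transversally. By this we mean that
\begin{equation}\label{eq:transversal}
\liminf_{\lambda\to\lambda_0}
\frac{A(\lambda)-A_\nu(d(\lambda))}{\lambda-\lambda_0}>0
\end{equation}
whenever $\nu=\eta(d(\lambda_0),A(\lambda_0))$ is irrational. Then $\eta=rT$ is
a devil's staircase in $\lambda$. It runs from $0$ to $\infty$ if the curve
meets all the regions of i).
\end{enumerate}
\end{theorem}

In the plane $(d,1/A)$, the regions of i) with $n\ge1$ are therefore bounded,
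issue from the origin and follow one another clockwise. The strips between them
are filled by period adding structures. Together with iv), these are the three
claims of~\cite[\S2]{GKC13}.

\begin{remark}
Since $A_\nu$ decreases, \eqref{eq:transversal} holds whenever $A'(\lambda)>0$
and $d(\lambda)$ is non-decreasing. In~\cite{GKC13} the curve is asked to have
increasing amplitude and to cross the regions, and \eqref{eq:transversal} makes
the word ``cross'' precise. Increasing amplitude alone is not enough. As
$A_0^\LL(d)\to\infty$ for $d\to0$, a curve with $A'>0$ can return from $\eta>0$
to $\eta=0$ by lowering $d$, and then go on to visit every region. A curve of
increasing amplitude can also run along an irrational curve $A_\nu$ for a whole
interval of $\lambda$.
\end{remark}

The second result is the period adding theorem quoted
in~\cite[Theorem~2.1]{GKC13}. It is not needed for theorem~\ref{theo:main}, but
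it follows from the same lemmas. Let $g_\LL,g_\R$ be $C^1$ functions that
vanish at $0$, with $0<g_\LL'<1$ on $(-\infty,0)$ and $0<g_\R'<1$ on
$(0,\infty)$. Put
\[
g_\lambda(x)=
\begin{cases}
\mu_\LL(\lambda)+g_\LL(x)&\text{if }x<0\quad(\text{symbol }\LL=0),\\
-\mu_\R(\lambda)+g_\R(x)&\text{if }x\ge0\quad(\text{symbol }\R=1).
\end{cases}
\]

\begin{theorem}\label{theo:normal}
Let $\mu_\LL,\mu_\R\in C^1[0,1]$ satisfy $\mu_\LL'>0>\mu_\R'$ and
$\mu_\LL(0)=\mu_\R(1)=0$. Then all orbits of $g_\lambda$ have the same frequency
$\rho(\lambda)$ of the symbol $\R$. The function $\rho$ is a devil's staircase
with $\rho(0)=0$, $\rho(1)=1$ and $0<\rho<1$ in between. On the step of height
$p/q\in(0,1)$, except at its right endpoint, $g_\lambda$ has exactly one
periodic orbit. This orbit attracts all orbits and has symbolic sequence
$W_{p/q}$, and it collides with $x=0$ at both ends of the step. There is no
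periodic orbit when $\rho$ is irrational.
\end{theorem}

\section{Dynamics of the stroboscopic map}\label{sec:proofs}

\subsection{Notation, subthreshold dynamics and contraction}\label{sec:notation}
Dividing $x$, $f$ and $A$ by $\theta$, we may assume $\theta=1$. Let
$\varphi(t;x)$ be the flow of $\dot x=f(x)$. For $t>0$ it maps $[0,1]$ into
$(0,1)$.

If $A\le A_c$, then $f(1)+A\le0$ and no spike occurs. By H.2, $\s$ extends to a
contraction of $[0,1]$ into $(0,1)$. It has a fixed point that attracts all
orbits, and $\eta=0$.

Now let $A>A_c$. Let $X(t)$ be $x(t)$ plus the number of spikes up to time $t$,
and let $\bar f$ be the $1$-periodic extension of $f|_{[0,1)}$. Define the
phase
\[
\Phi(u)=\int_0^u\frac{\dd s}{\bar f(s)+A}.
\]
During a pulse $\Phi(X(t))$ grows at unit speed, and between pulses there are
no spikes. Hence the values $u_k=X(kT+dT)$ at the ends of the pulses satisfy
$u_{k+1}=F(u_k)$. Here $F(u+1)=F(u)+1$, and on $[0,1)$ the map $F$ is the
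function $h$ defined for $u\in[0,1]$ by
\begin{equation}\label{eq:h}
\int_y^{h(u)}\frac{\dd s}{\bar f(s)+A}=dT,\qquad y=\varphi((1-d)T;u).
\end{equation}
The map $x(0)\mapsto u_0$ induces a homeomorphism of $\RR/\ZZ$ that conjugates
$\s$ to $F$ modulo $1$. The pulse ending at $kT+dT$ produces
$\fl{u_k}-\fl{u_{k-1}}$ spikes, and
$x((k+1)T)=\varphi((1-d)T;u_k-\fl{u_k})$. So it suffices to study $F$.

\begin{definition}
A \emph{gap map} is a strictly increasing, right-continuous map
$F:\RR\to\RR$ with $F(u+1)=F(u)+1$, which is discontinuous exactly at the
integers and satisfies, for some $C>0$ and $0<\kappa<1$,
\begin{equation}\label{eq:contract}
|F^n(u)-F^n(v)|\le C\kappa^n|u-v|
\quad\text{if }\fl{F^k(u)}=\fl{F^k(v)}\text{ for }0\le k<n.
\end{equation}
A family of gap maps is \emph{continuous} if $C$ and $\kappa$ can be chosen
locally uniformly, and the continuous extension $h$ of $F|_{[0,1)}$ to $[0,1]$
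is jointly continuous in $u$ and the parameters.
\end{definition}

\begin{lem}\label{lem:contraction}
For $A>A_c$, the maps given by~\eqref{eq:h} form a continuous family of gap
maps, with $C=(f(0)+A)/(f(1)+A)$. The function $h$ is strictly increasing in
$d$, and it increases in $A$ at rate at least $dT/C$.
\end{lem}
\begin{proof}
Clearly $h$ is jointly continuous and strictly increasing in $u$. Also
$h(1)<h(0)+1$, because $y\in(0,1)$. Put
\[
\sigma=\partial_uy=\exp\int_0^{(1-d)T}f'(\varphi(t;u))\dd t .
\]
By H.2, $0<\sigma\le\sigma_0:=\exp\big((1-d)T\max_{[0,1]}f'\big)<1$. A flow
preserves its own vector field, so $f(y)=\sigma f(u)$. Since
$\Phi(h(u))=\Phi(y)+dT$, for $0<u<1$ we get
\[
\frac{(\Phi\circ h)'(u)}{\Phi'(u)}
=\frac{\sigma\,(f(u)+A)}{f(y)+A}
=1-\frac{(1-\sigma)A}{f(y)+A}
\le1-\frac{(1-\sigma_0)A}{f(0)+A}=:\kappa<1 .
\]
Thus $F$ contracts the distance $|\Phi(u)-\Phi(v)|$ by the factor $\kappa$ when
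$\fl u=\fl v$. As $\Phi'$ lies between $1/(f(0)+A)$ and $1/(f(1)+A)$, this
gives~\eqref{eq:contract}. Finally, differentiating~\eqref{eq:h} and using
$\partial_dy=-Tf(y)$,
\[
\partial_dh=(\bar f(h)+A)\frac{TA}{f(y)+A}>0,\qquad
\partial_Ah=(\bar f(h)+A)\int_y^h\frac{\dd s}{(\bar f(s)+A)^2}\ge\frac{dT}{C}.
\]
Where $h$ is an integer, these formulas hold for the one-sided derivatives.
\end{proof}

\subsection{The backward orbit of the discontinuity}
Let $F$ be any gap map, and put $E(v)=\min\{u:F(u)\ge v\}$, so that
\begin{equation}\label{eq:galois}
E(v)\le u\iff v\le F(u).
\end{equation}
The map $E$ is non-decreasing and $E(v+1)=E(v)+1$. It sends the jump interval
$[F(0^-),F(0)]$, and nothing else, to $0$. We have $F(E(v))=v$ whenever
$E(v)\notin\ZZ$. For $u,u'\notin\ZZ$, the inequalities $u<E(v)<u'$ are
equivalent to $F(u)<v<F(u')$, which is an open condition. Hence $E$ is
continuous, and in a continuous family it is jointly continuous in $v$ and the
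parameters.

For an interval $J$, condition~\eqref{eq:contract} now reads
\begin{equation}\label{eq:expand}
|J|\le C\kappa^n|E^n(J)|
\quad\text{if none of }E(J),\dots,E^n(J)\text{ contains an integer.}
\end{equation}
Like every continuous non-decreasing map that commutes with $v\mapsto v+1$, the
map $E$ has a rotation number $\lim E^n(v)/n$, independent of $v$. We denote it
by $-\rho$, and write $\rho=\rho(F)$.

\begin{lem}[Sign rule]\label{lem:sign}
For all integers $p$ and $q\ge1$, the numbers $E^q(p)$ and $p-q\rho$ are both
positive, both zero or both negative.
\end{lem}
\begin{proof}
The map $G=E^q+p$ commutes with $E$, has rotation number $p-q\rho$, and
satisfies $G(0)=E^q(p)$. If $G(0)=0$, this rotation number is $0$.

Suppose $G(0)>0$. Then $G^N(0)\ge G(0)>0$ for all $N\ge1$, so after replacing
$(p,q)$ by $(Np,Nq)$ we may assume $C\kappa^q<1$. Let $v$ minimize the
continuous periodic function $G-\mathrm{id}$. If none of $E(v),\dots,E^q(v)$
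were an integer, then by~\eqref{eq:expand} $G-\mathrm{id}$ would be strictly
increasing near $v$, which is impossible at a minimum. So $E^k(v)=m\in\ZZ$ for
some $k$, and
\[
E^k(G(v))=G(m)=m+G(0)>m=E^k(v).
\]
As $E^k$ is non-decreasing, $G(v)>v$. The minimum of $G-\mathrm{id}$ is
therefore positive, and so is the rotation number of $G$. If $G(0)<0$, argue in
the same way at a maximum.
\end{proof}

Two consequences are immediate. First, in a continuous family the conditions
$\rho<p/q$ and $\rho>p/q$ are open, so \emph{$\rho$ is continuous}. Second,
by~\eqref{eq:galois}, $F^k(0)\ge p\iff E^k(p)\le0\iff p\le k\rho$. This says
\begin{equation}\label{eq:floor}
\fl{F^k(0)}=\fl{k\rho}\qquad(k\ge1).
\end{equation}
By monotonicity, $F^k(u)-k\rho$ is then bounded in $k$ for every $u$. In
particular \emph{the firing number exists and equals $\rho$}.

The next lemma is all we need in order to compare two maps.

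\begin{lem}\label{lem:separation}
Let $F$ and $\tilde F$ be gap maps with $\tilde F\ge F+\eps$, where $\eps>0$,
and let $C,\kappa$ be the constants of $F$. If $n\ge1$ and $C\kappa^n\le\eps$,
then $\rho(F)\le p/q\le\rho(\tilde F)$ for some fraction with $1\le q\le n$.
\end{lem}
\begin{proof}
Let $J=[-\eps,0]$. Some $E^q(J)$ with $1\le q\le n$ contains an integer $-p$.
Otherwise $|E^n(J)|<1$, and \eqref{eq:expand} would give $\eps<C\kappa^n$. The
inverse of $\tilde F$ satisfies $\tilde E(v)\le E(v-\eps)\le E(v)$, so
\[
\tilde E^q(0)\le E^q(-\eps)\le-p\le E^q(0).
\]
Thus $\tilde E^q(p)\le0\le E^q(p)$, and lemma~\ref{lem:sign} applies.
\end{proof}

Taking $n$ large, we see that $\rho(F)\le\rho(\tilde F)$, and that the
inequality is strict if either number is irrational.

\subsection{Border collision bifurcations}
For a fraction $p/q$ in lowest terms put
\[
\xi^\LL=F(0^-)-E^{q-1}(p),\qquad \xi^\R=F(0)-E^{q-1}(p).
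\]
Then $\xi^\LL<\xi^\R$, and both are continuous in any continuous family. Since
$E$ vanishes exactly on $[F(0^-),F(0)]$, the sign rule becomes
\begin{equation}\label{eq:xi}
\rho\ge p/q\iff\xi^\R\ge0,\qquad\rho\le p/q\iff\xi^\LL\le0 .
\end{equation}
If $h$ increases strictly with a parameter, then $E$ does not increase, so
$\xi^\LL$ and $\xi^\R$ increase strictly.

\begin{prop}\label{pro:curves}
The firing number is continuous, and its level sets and their boundary
functions are as stated in theorem~\ref{theo:main}. For rational $\nu$, the
boundaries other than $A_0^\R$ are the zero sets of $\xi^\R$ and $\xi^\LL$.
\end{prop}
\begin{proof}
For $A>A_c$, the function $\eta=\rho$ is continuous, and it is non-decreasing
in $d$ and $A$ by lemmas~\ref{lem:contraction} and~\ref{lem:separation}.

Take first $p/q=n/1$. The equations $\xi^\R=0$ (for $n\ge1$) and $\xi^\LL=0$
(for $n\ge0$) read $h(0)=n$ and $h(1)=n+1$, that is,
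\begin{equation}\label{eq:borders}
\int_{s_+}^{n}\frac{\dd s}{\bar f(s)+A}=dT,\qquad
\int_{s_-}^{n+1}\frac{\dd s}{\bar f(s)+A}=dT,
\end{equation}
where $s_+=\varphi((1-d)T;0)$ and $s_-=\varphi((1-d)T;1)$. Each integral is
smooth in $(d,A)$, has negative derivative in $A$, and tends to $0$ as
$A\to\infty$. It tends to $\infty$ as $A\downarrow A_c$, because
$f(s)+A_c=O(1-s)$. So the equations have unique smooth solutions
$A_n^\R(d),A_n^\LL(d)>A_c$. By~\eqref{eq:xi}, $\eta=0$ exactly for
$A\le A_0^\LL(d)$. Hence $\eta$ is continuous across $A=A_c$ as well, and
$\eta(d,\cdot)$ maps $[0,\infty)$ onto $[0,\infty)$.

The second equation with $n=0$ gives $f(0)+A_0^\LL\ge(1-s_-)/(dT)$, so
$A_0^\LL\to\infty$ as $d\to0$. As $d\to1$ we have $s_+\to0$ and $s_-\to1$. For
$n\ge1$ both equations then tend to $n\delta(A)=T$, where $\delta(A)=\Phi(1)$
is the time between spikes under constant input. The left-hand sides and their
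limit are strictly decreasing in $A$, so the solutions converge too.

Now let $\nu>0$. If $\nu$ is rational, $\xi^\R$ and $\xi^\LL$ are continuous
and strictly increasing in $d$ and $A$. By~\eqref{eq:xi} they change sign in
$A$ for each $d$. Their zero sets are thus graphs of continuous, strictly
decreasing functions $A_\nu^\R<A_\nu^\LL$, which bound the level set. If $\nu$
is irrational, lemma~\ref{lem:separation} shows that $\eta-\nu$ changes sign
strictly at each of its zeros, in either variable. Its zero set is therefore a
single graph of the same kind. The graphs are ordered by $\nu$ because $\eta$
is monotone in $A$. In particular they all lie above $A_0^\LL$.
\end{proof}

\subsection{Period adding structures and symbolic sequences}

\begin{prop}\label{pro:orbits}
Let $F$ be a gap map.
\begin{enumerate}[a)]
\item Let $\rho=p/q$ in lowest terms. If $\xi^\LL<0$, then modulo $1$ the map
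$F$ has exactly one periodic orbit. It has minimal period $q$ and attracts all
orbits, and the increments of the integer part along it spell $W_{p/q}$. It
contains $0$ exactly when $\xi^\R=0$. If $\xi^\LL=0$, there is no periodic
orbit, and all orbits converge to the limit orbit through $0^-$.
\item If $\rho$ is irrational, then modulo $1$ the map $F$ has no periodic
orbit and is semiconjugate to the rotation by $\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
a) By the sign rule, $E^q(0)=-p$ and $E^k(0)\notin\ZZ$ for $0<k<q$. So
$Z=\{E^k(m):k\ge0,\ m\in\ZZ\}$ has exactly $q$ points in $[0,1)$. List $Z$ in
increasing order as $(z_j)_{j\in\ZZ}$, with $z_{mq}=m$. On $Z$ we have
$E^q=\mathrm{id}-p$. Thus $E$ is an increasing bijection of $Z$, so it shifts
the index by a constant, and this constant must be $-p$. With
$I_j=[z_j,z_{j+1})$, relation~\eqref{eq:galois} gives
\[
F(I_j)\subset I_{j+p}.
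\]
Every $u\in I_j$ therefore satisfies $\fl{F^k(u)}=\fl{(j+kp)/q}$. Since $p$ and
$q$ are coprime, every orbit visits all the $I_j$ modulo $1$, cyclically with
period $q$. From a visit to $I_0$ onwards, the increments of its integer part
repeat $W_{p/q}$.

The map $H=F^q-p$ sends $I_{-1}=[z_{-1},0)$ into itself.
By~\eqref{eq:contract} it extends continuously to $[z_{-1},0]$, and an iterate
of the extension is a contraction. So the extension has a unique fixed point
$u^*$, which attracts all of $[z_{-1},0]$. If $F^q(0^-)<p$, then $u^*<0$, and
the orbit of $u^*$ is the required one. If $F^q(0^-)=p$, then $u^*=0$ and $H$
has no periodic point in $I_{-1}$.

It remains to tell these cases apart. The map $F^{q-1}$ is strictly increasing
and sends $z_p=E^{q-1}(p)$ to $p$. It is continuous at $z_p$, because
$z_p,z_{2p},\dots,z_{(q-1)p}$ are not integers. Hence $F^q(0^-)-p$ has the sign
of $\xi^\LL=F(0^-)-z_p$, and $F^q(0)-p$ has the sign of $\xi^\R=F(0)-z_p$.

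b) A periodic orbit would make $\rho$ rational. For the semiconjugacy we use
the classical formula (see for instance~\cite[Theorem~3.1]{Cou26})
$\pi(u)=\liminf_k\,(F^k(u)-k\rho)$. This function is finite
by~\eqref{eq:floor} and non-decreasing, with $\pi(u+1)=\pi(u)+1$ and
$\pi\circ F=\pi+\rho$. Its range is dense, so it is continuous.
\end{proof}

The adding rule is a classical property of the words $W_{p/q}$, known as
Christoffel words~\cite{BLRS09}. We recall the proof.

\begin{lem}\label{lem:words}
The words $W_{p/q}$ satisfy~\eqref{eq:adding}.
\end{lem}
\begin{proof}
Let $\nu_i=p_i/q_i$, $q=q_1+q_2$ and $\nu=(p_1+p_2)/q$. Then
\begin{align*}
k\nu-k\nu_1&=k/(qq_1)\in[0,1/q_1)&&(0\le k\le q_1),\\
(q_1+k)\nu-(p_1+k\nu_2)&=(q_2-k)/(qq_2)\in[0,1/q_2)&&(0\le k\le q_2).
\end{align*}
Since $k\nu_i$ is a multiple of $1/q_i$, we get $\fl{k\nu}=\fl{k\nu_1}$ in the
first range and $\fl{(q_1+k)\nu}=p_1+\fl{k\nu_2}$ in the second. Now take
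increments.
\end{proof}

In the model, $u_k\in\ZZ$ means a spike exactly at the end of a pulse. A limit
of $u_k$ at an integer from below means that the threshold is approached at
that moment without a reset. So section~\ref{sec:notation},
propositions~\ref{pro:curves} and~\ref{pro:orbits} and lemma~\ref{lem:words}
prove all of theorem~\ref{theo:main} except iv).

\subsection{Firing number and firing rate}

\begin{prop}\label{pro:staircase}
Let $F_\lambda$ be a continuous family of gap maps on an open interval, and put
$\rho(\lambda)=\rho(F_\lambda)$. Suppose that whenever $\nu=\rho(\lambda_0)$ is
irrational, there are $c>0$ and gap maps $\hat F_\lambda$, with rotation number
$\nu$ and common constants $C,\kappa$, such that
\[
\frac{F_\lambda(u)-\hat F_\lambda(u)}{\lambda-\lambda_0}\ge c
\qquad\text{for all $u$ and all $\lambda\ne\lambda_0$ near $\lambda_0$.}
\]
Then $\rho$ is a devil's staircase.
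\end{prop}
\begin{proof}
We know that $\rho$ is continuous. By lemma~\ref{lem:separation}, $\rho-\nu$
passes strictly from negative to positive values at each such $\lambda_0$. A
continuous function that crosses every irrational level only upwards is
non-decreasing, and it takes no irrational value twice.

Suppose $\rho(\lambda_1)<p/q<\rho(\lambda_2)$. By~\eqref{eq:xi},
$\xi^\LL+\xi^\R$ is negative at $\lambda_1$ and positive at $\lambda_2$. Near a
zero of this sum we have $\xi^\LL<0<\xi^\R$, and hence $\rho=p/q$. So each
rational interior to the range gives a non-degenerate step.

Finally, let $\nu=\rho(\lambda_0)$ be irrational. Enlarge $C$ and $\kappa$ so
that they also serve for $F_\lambda$ near $\lambda_0$, and put
$\eps_n=C\kappa^n/c$. For large $n$, lemma~\ref{lem:separation} gives a
fraction with denominator at most $n$ in each of the intervals
$[\rho(\lambda_0-\eps_n),\nu]$ and $[\nu,\rho(\lambda_0+\eps_n)]$. The two
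fractions are distinct, so they differ by at least $n^{-2}$, and
\[
\frac{\rho(\lambda_0+\eps_n)-\rho(\lambda_0-\eps_n)}{2\eps_n}
\ge\frac{c}{2Cn^2\kappa^n}\longrightarrow\infty .
\]
By Lebesgue's theorem, a monotone function has a finite derivative almost
everywhere. Hence $\rho$ is irrational only on a null set. Off this set and the
countably many endpoints of steps, $\rho$ is locally constant.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo:main} iv)]
On each component of the open set $\{\lambda:\eta>0\}$ we have $A>A_c$. There
we let $F_\lambda$ and $\hat F_\lambda$ be the maps~\eqref{eq:h} with
parameters $(d(\lambda),A(\lambda))$ and $(d(\lambda),A_\nu(d(\lambda)))$. Both
pairs tend to $(d(\lambda_0),A(\lambda_0))$ as $\lambda\to\lambda_0$. So the
bound on $\partial_Ah$ in lemma~\ref{lem:contraction}
and~\eqref{eq:transversal} give the hypothesis of
proposition~\ref{pro:staircase}, and $\eta$ is a devil's staircase on the
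component. Being non-decreasing there, it cannot return to $0$. Thus there is
at most one component, and $\eta=0$ to its left. If the curve meets all the
regions of i), the range of $\eta$ is $[0,\infty)$.
\end{proof}

\subsection{The normal form map}

\begin{proof}[Proof of theorem~\ref{theo:normal}]
Let $0<\lambda<1$ and write $g=g_\lambda$. We have
\[
x+\mu_\LL<g(x)<\mu_\LL\quad(x<0),\qquad
-\mu_\R\le g(x)\le x-\mu_\R\quad(x\ge0).
\]
So every orbit enters $[-\mu_\R,\mu_\LL)$ and stays there, and its runs of
equal symbols have bounded length. Also
$g(\mu_\LL)\le\mu_\LL-\mu_\R<g(-\mu_\R)$. For $\lambda$ near any given point of
$(0,1)$ we can therefore fix $a>\mu_\R$ and $b>\mu_\LL$ with $g(b)<g(-a)$. Put
$\ell=3(a+b)$ and define $F_\lambda$ by $F_\lambda(x+\ell)=F_\lambda(x)+\ell$
and
\[
F_\lambda=g\ \text{ on }[-a,0),\qquad F_\lambda=g+\ell\ \text{ on }[0,b],\qquad
F_\lambda\text{ affine on }[b,\ell-a].
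\]
This map is strictly increasing and jumps exactly on $\ell\ZZ$. Its slope is at
most $1$, and it is bounded away from $1$ outside any neighbourhood of
$\ell\ZZ$. The values $F_\lambda(0^-)=\mu_\LL$ and $F_\lambda(0)=\ell-\mu_\R$
are not in $\ell\ZZ$, so two consecutive iterates cannot both be close to
$\ell\ZZ$. After rescaling by $\ell$, this gives~\eqref{eq:contract} with
locally uniform constants. Moreover
$\partial_\lambda F_\lambda\ge\min(\mu_\LL',-\mu_\R')>0$.

For $x\in[-\mu_\R,\mu_\LL)$ we have $F_\lambda^k(x)\equiv g^k(x)$ modulo
$\ell$, and $\fl{F_\lambda^k(x)/\ell}-\fl{F_\lambda^{k-1}(x)/\ell}$ is the
symbol of $g^k(x)$. So the rotation number is the frequency of $\R$, and
$0<\rho<1$. Proposition~\ref{pro:staircase}, with
$\hat F_\lambda=F_{\lambda_0}$, shows that $\rho$ is a devil's staircase near
each point of $(0,1)$, and hence on $(0,1)$. By~\eqref{eq:xi}, the left and
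right ends of a step are the zeros of the strictly increasing functions
$\xi^\R$ and $\xi^\LL$. Proposition~\ref{pro:orbits} now gives the claims about
periodic orbits.

At $\lambda=0$ every orbit enters $(-\infty,0)$ and stays there, so
$\rho(0)=0$. In particular $g_0^j(0)<0$ for all $j\ge1$. Given $k$, continuity
shows that for small $\lambda$ every point of $[0,\mu_\LL)$ is followed by at
least $k$ symbols $\LL$. Hence $\rho(\lambda)\to0$ as $\lambda\to0$. The same
argument with the two sides exchanged gives $\rho(\lambda)\to\rho(1)=1$ as
$\lambda\to1$.
\end{proof}

\section{An example}\label{sec:examples}
The linear model shows why the phase $\Phi$ is needed. Let $\theta=1$ and
$f(x)=\beta-\alpha x$ with $0<\beta<\alpha$. For $A>A_c$, the time between
spikes under constant input is
\[
\delta=\frac1\alpha\log\frac{\beta+A}{\beta-\alpha+A}.
\]
During a pulse, $f(x)+A$ decays like $e^{-\alpha t}$ and is multiplied by
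$e^{\alpha\delta}$ at each reset. So the branch of $\s$ with $n$ spikes has
slope $e^{\alpha(n\delta-T)}$.

Given any $T$, choose $A$ so close to $A_c$ that $\delta>T$.
By~\eqref{eq:borders}, $A_0^\LL(d)<A<A_1^\R(d)$ for all $d$ close to $1$. These
parameters lie in the first period adding strip, and the branch with one spike
has slope $e^{\alpha(\delta-T)}>1$. Theorem~\ref{theo:normal} therefore cannot
be applied to $\s$ in the variable $x$. In the phase variable,
lemma~\ref{lem:contraction} gives the contraction factor
\[
\kappa=1-\big(1-e^{-\alpha(1-d)T}\big)\frac{A}{\beta+A}<1,
\]
and theorem~\ref{theo:main} applies. For instance, the strip contains regions
of globally attracting orbits with the sequences $W_{1/5}=\LL^4\R$,
$W_{2/5}=\LL^2\R\LL\R$, $W_{3/5}=\LL\R\LL\R^2$ and $W_{4/5}=\LL\R^4$, in
agreement with the simulations in~\cite{GKC13}.

\section{Discussion}
Counting spikes in the state variable gives one map for all amplitudes above
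$A_c$. The fixed points and the period adding strips are then the cases $q=1$
and $q>1$ of a single statement, and no induction on the number of spikes or on
the Farey tree is needed. Since the inverse map is continuous, the rotation
theory of discontinuous maps is not needed either. The null set is obtained
pointwise, which is why iv) asks for no regularity of the curve beyond
continuity and~\eqref{eq:transversal}.

The square wave enters only through section~\ref{sec:notation} and
proposition~\ref{pro:curves}. The other results hold for all gap maps, so they
apply to any forcing for which an analogue of lemma~\ref{lem:contraction} can
be proved. They rely on the order of the line, and say nothing about models in
higher dimensions.

\end{document}
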